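# GLOBAL SMOOTH SOLUTIONS AND THE SHARP VORTICITY THRESHOLD FOR THE TWO-DIMENSIONAL COMPRESSIBLE NAVIER–STOKES–RIESZ SYSTEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the repulsive compressible Navier–Stokes–Riesz system in $\mathbb R^2$ with exponent $0<s\le1$ and viscosity $0\le\varepsilon\le1$. For $\varepsilon=0$, we prove that small localized irrotational perturbations of a constant state are global and scatter. For $\varepsilon>0$ and $N$ large, we prove global stability in $H^N$ for perturbations of size independent of $\varepsilon$ whose solenoidal part is $\mathcal O(\varepsilon^{1-\kappa/N})$, for any $\kappa<2$. The Reynolds number of the vortical part may therefore tend to infinity. The constant $2$ is sharp: the uniform $H^N$ bound fails for every $\kappa>2$. The inviscid limit holds uniformly in time, at the rate $\varepsilon^{1-}$, or $\varepsilon^{5/6-}$ when $1/2<s<1$.

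## 1. Introduction and Main Results

**1.1. Introduction.** A viscous compressible fluid with a repulsive Riesz interaction obeys

$$\begin{cases}\partial_t\rho+\operatorname{div}(\rho u)=0,\\ \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)+\rho\nabla\phi=\varepsilon\mathcal Lu,\\ (-\Delta)^s\phi=\rho-1.\end{cases}\tag{1.1}$$

We take $x\in\mathbb R^2$ and $0<s\le1$. The pressure is smooth with $P'(1)=1$, and $\mathcal Lu=\mu\Delta u+(\mu+\nu)\nabla\operatorname{div}u$ with $\mu>0$, $2\mu+\nu>0$. The case $s=1$ is the Navier–Stokes–Poisson system. For $s=1/2$, the force is the Coulomb force of $\mathbb R^3$ acting on electrons confined to a plane, as in [7].

We first review the case $\varepsilon=0$. Small irrotational solutions of the Euler–Poisson system are global in $\mathbb R^3$ by Guo [8], and in $\mathbb R^2$ by Ionescu and Pausader [12] and Li and Wu [13]. For $0<s<1$, Choi, Jung and Lee [4] proved global existence in $\mathbb R^3$. Their argument uses a time-integrable decay rate. In the plane the linear rate is only $t^{-1}$, and it drops to $t^{-5/6}$ when $1/2<s<1$.

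For $\varepsilon>0$, the parabolic method going back to [15] requires the whole perturbation to be small compared with $\varepsilon$. Rousset and Sun [16] showed, for $s=1$ in $\mathbb R^3$, that only the solenoidal velocity has to be $\mathcal O(\varepsilon)$. Świerczewska-Gwiazda, Xu and Zhang [19] extended this to $0<s<1$ and obtained a global inviscid limit. In $\mathbb R^2$, with $s=1$ and the same restriction, Sun [18] obtained a lifespan slightly shorter than $\varepsilon^{-1}$. For the system without interaction, Danchin's low Mach number theory [6] allows large planar vortices, but in the present scaling the acoustic part is then also $\mathcal O(\varepsilon)$.

These works leave two questions. Does the Riesz force prevent singularities in the plane, uniformly in $\varepsilon$? And is the restriction $\mathcal O(\varepsilon)$ on the vorticity necessary? We answer both.

Let $\mathcal P$ be the Leray projector, $\mathcal P^\perp=\mathrm{Id}-\mathcal P$, and

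$$\Lambda=|\nabla|,\quad q=(1+\Lambda^{-2s})^{1/2},\quad \omega=\Lambda q,\quad \varrho=\rho-1,\quad W=(\varrho,u).$$

**Every norm of a pair $X=(n,y)$, with $n$ scalar and $y$ a vector field, means the norm of $(qn,y)$.** Thus $\|W\|_{H^N}\simeq\|\varrho\|_{H^N}+\||\nabla|^s\phi\|_{H^N}+\|u\|_{H^N}$. With $P_\lambda$ the homogeneous dyadic projections, put

$$\|W_0\|_{\mathcal Y}=\|W_0\|_{H^N}+\sup_\lambda\|P_\lambda W_0\|_{L^1},\qquad \theta=\begin{cases}5/6,&1/2<s<1,\\ 1,&\text{otherwise}.\end{cases}$$

This norm is finite for Schwartz data with $\int\varrho_0=0$.

**Theorem 1.1.** *Let $0<s\le1$, $\eta>0$ and $j\in\mathbb N$. For every sufficiently large $N$ there are $\delta_0,C>0$ with the following property. If $\operatorname{curl}u_0=0$ and $\|W_0\|_{\mathcal Y}\le\delta\le\delta_0$, then (1.1) with $\varepsilon=0$ has a unique solution $W\in C([0,\infty);H^N)$, and*

$$\|W(t)\|_{H^N}+(1+t)^{\theta-\eta}\|W(t)\|_{W^{j,\infty}}\le C\delta .$$

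*The solution scatters in $H^{N-1}$ to a solution of the linearized system.*

Our main result allows viscosity and vorticity. Set $\varepsilon_1=(2\mu+\nu)\varepsilon/2$.

**Theorem 1.2.** *Let $0<s\le1$, $0<\kappa<2$, $\eta>0$ and $j\in\mathbb N$. For every sufficiently large $N$ there are $\delta_0,C>0$ with the following property. If $0<\varepsilon\le1$ and*

$$\|W_0\|_{\mathcal Y}\le\delta\le\delta_0,\qquad \|\mathcal Pu_0\|_{H^2}\le\delta\,\varepsilon^{1-\kappa/N},\tag{1.2}$$

*then (1.1) has a unique solution $W\in C([0,\infty);H^N)$. It satisfies*

$$\sup_{t\ge0}\|W(t)\|_{H^N}\le C\delta,\qquad \lim_{t\to\infty}\|W(t)\|_{L^\infty}=0.\tag{1.3}$$

*If $\widetilde W$ is the Euler–Riesz solution with data $(\varrho_0,\mathcal P^\perp u_0)$, then*

$$\sup_{t\ge0}\Big(\|W(t)-e^{\varepsilon_1t\Delta}\widetilde W(t)\|_{H^j}+\|W(t)-\widetilde W(t)\|_{W^{j,\infty}}\Big)\le C\delta\,\varepsilon^{\theta-\eta}.\tag{1.4}$$

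The range of $\kappa$ cannot be enlarged beyond $2$.

**Theorem 1.3.** *Let $0<s\le1$, $N\ge5$ and $2<\kappa<N$. There are $c_0,C_0>0$ such that the following holds for every $K\ge1$, every $0<\delta\le c_0/K$ and all sufficiently small $\varepsilon$. There exist data with $\varrho_0=0$, $u_0\in C_c^\infty$, $\operatorname{div}u_0=0$ and*

$$\|W_0\|_{\mathcal Y}\le C_0\delta,\qquad\|u_0\|_{H^2}\le C_0\delta\,\varepsilon^{1-\kappa/N},$$

*for which (1.1) has no global solution with $\sup_t\|W(t)\|_{H^N}\le K\delta$.*

**Remark 1.4.** Theorem 1.2 allows $\mathcal Pu_0=\varepsilon v_0$ with an arbitrarily large $v_0\in H^N\cap L^1$ once $\varepsilon$ is small, and the admissible size of the waves does not depend on $v_0$. To our knowledge it is new also for $s=1$. The existence statement of Theorem 1.1 is new for $s<1$; for $s=1$ see [12, 13].

**Remark 1.5.** We do not compute how large $N$ must be, and the endpoint $\kappa=2$ is left open. Theorem 1.3 concerns the uniform bound in (1.3) and does not assert blow-up.

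The proof has four ingredients.

First, we prove an $H^N$ estimate in which the waves appear only through the square of a decaying norm. It is a modified energy estimate in the spirit of Hunter, Ifrim, Tataru and Wong [11] and Zheng [20]. Here it must also accommodate viscosity and the vortical mode. Together with Shatah's normal form [17], it gives Theorem 1.1.

Second, as in [16, 19], we compare the solution with an irrotational approximation. Ours is explicit: it comes from applying the heat semigroup to the inviscid solution in normal form variables.

Third, the correction is much larger than $\varepsilon$, so dissipation cannot absorb its self-interactions. We use the relative energy [5], in which they cancel, and estimate the vorticity separately through the transport of $\operatorname{curl}u/\rho$.

Fourth, for a vortex of size $\varepsilon\,\mathrm{Re}$, viscosity dominates stretching at frequencies above $\mathrm{Re}^{1/2}$. Below this frequency the waves are controlled by dispersion. The vortex itself remains bounded in $H^N$ when $\varepsilon\,\mathrm{Re}^{N/2}$ is a positive power of $\varepsilon$. This is the condition $\kappa<2$.

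Section 2 contains the energy estimates. Section 3 proves Theorem 1.1 and constructs the viscous approximation. Section 4 treats the correction and proves Theorem 1.2, and Section 5 proves Theorem 1.3. The phase functions and multilinear estimates are studied in Appendices A and B.

*Notations.* We write $\|\cdot\|_r$, $\|\cdot\|_{j,r}$ and $\|\cdot\|$ for the norms of $L^r$, $W^{j,r}$ and $L^2$. We set $v=\mathcal Pu$ and $\Omega=\operatorname{curl}u$, and define $h$ by $h'=P'/\rho$, $h(1)=0$.

We put $\ell=4+2s$. The integer $k\ge20$ is absolute and is fixed in Proposition 2.1. The letter $j$ denotes integers independent of $N$. We choose a large exponent $p\ge10/s$, and then $N$ much larger than $p$. The symbols $a\pm$ denote $a\pm\eta'$, where $\eta'\ge0$ can be made as small as desired by these choices. Only finitely many such losses occur. Implicit constants do not depend on $t$, $\varepsilon$ or $\delta$.

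The *modes* of a pair $X=(n,y)$ are

$$\widehat{X^\pm}=q\widehat n\pm\frac{\xi}{|\xi|}\cdot\widehat y,\qquad \widehat{X^0}=\frac{\xi^\perp}{|\xi|}\cdot\widehat y.$$

The inviscid linearized system reads $(\partial_t+i\sigma\omega)X^\sigma=0$ for $\sigma\in\{0,\pm1\}$. Define

$$\mathcal T_m(f_1,f_2,f_3)=\int_{\xi_1+\xi_2+\xi_3=0}m\,\widehat f_1(\xi_1)\widehat f_2(\xi_2)\widehat f_3(\xi_3),\qquad \underline\xi=\min_i|\xi_i|,\quad\overline\xi=\max_i|\xi_i|.$$

We write $m\in\mathcal M(w)$ if, in coordinates $(\xi_a,\xi_b)$ with $|\xi_a|=\underline\xi$,

$$|\partial_{\xi_a}^\alpha\partial_{\xi_b}^\beta m|\lesssim w\,\underline\xi^{-|\alpha|}\,\overline\xi^{-|\beta|}\quad\text{for all }\alpha,\beta.$$

We write $m\in\mathcal M^*(w)$ if this holds with the extra factor $\langle\underline\xi\rangle^{2|\alpha|+2|\beta|}$. Products of Mikhlin symbols in the $\xi_i$ belong to $\mathcal M(1)$. A *cubic form of class $\mathcal M(w)$* is a finite sum of such $\mathcal T_m$ evaluated on modes.

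Let $\Phi=\sum_i\sigma_i\omega(\xi_i)$ and $m'=im/\Phi$. If $(\partial_t+i\sigma_i\omega)f_i=g_i$, then

$$\mathcal T_m(f_1,f_2,f_3)=\tfrac{d}{dt}\mathcal T_{m'}(f_1,f_2,f_3)-\mathcal T_{m'}(g_1,f_2,f_3)-\mathcal T_{m'}(f_1,g_2,f_3)-\mathcal T_{m'}(f_1,f_2,g_3).\tag{1.5}$$

Finally, fix a large $C_1$. A smooth cutoff in $\xi_2/\langle\xi_1\rangle$ splits any symbol into a *separated* part, supported in $|\xi_2|\ge C_1\langle\xi_1\rangle$, and a *balanced* part, supported in $\overline\xi\lesssim\langle\xi_1\rangle$.

## 2. Quartic Energy Estimates

Local existence and uniqueness in $H^N$, with continuation while $\|W\|_{H^N}$ stays small, follow by the standard iteration from the linear identity (2.2) below; compare [3, 15]. Top-order computations are justified by the usual regularization. In this section $0\le\varepsilon\le1$, and $W$ is a solution with $\|W\|_{H^N}\le\delta_1$ small. We put

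$$A=\|W\|_{k+2,\ell},\qquad G=\|\nabla W\|_{H^{N-1}}.$$

**2.1. The linear system.** For $X=(n,y)$ define

$$\mathbb AX=\big(\operatorname{div}(un+\rho y),\ u\cdot\nabla y+\nabla(h'(\rho)n+\Lambda^{-2s}n)\big),\tag{2.1}$$

$$E(X)=\frac12\int\rho|y|^2+h'(\rho)n^2+|\Lambda^{-s}n|^2\simeq\|X\|^2.$$

If $\partial_tX+\mathbb AX=F=(F_0,F_1)$, integration by parts and the continuity equation give

$$\frac{d}{dt}E(X)=\int\rho y\cdot F_1+\int(h'(\rho)n+\Lambda^{-2s}n)F_0-\frac12\int P''(\rho)\,n^2\operatorname{div}u+I(u,n),\tag{2.2}$$

where $I(u,n)=\int n\,u\cdot\nabla\Lambda^{-2s}n$.

As a form in $(u,qn,qn)$, the symmetrized symbol of $I$ is a multiple of

$$\frac{\xi_2|\xi_2|^{-2s}+\xi_3|\xi_3|^{-2s}}{q(\xi_2)q(\xi_3)}\in\mathcal M(|\xi_1|).\tag{2.3}$$

When $|\xi_1|\ll\overline\xi$, this follows from the mean value theorem. Otherwise it follows from $q(\xi)\ge|\xi|^{-s}$.

The next proposition removes separated cubic terms without losing a derivative.

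**Proposition 2.1.** *Let $X_2,X_3$ solve $\partial_tX_i+\mathbb AX_i=F^{(i)}$, and let $(\partial_t+i\sigma_1\omega)f=g$ with $\sigma_1=\pm1$. Let $m\in\mathcal M(\omega(\xi_1))$ be supported in $C_1\langle\xi_1\rangle\le|\xi_2|\le\Theta$, where $\Theta\le\infty$. For any $\sigma_2,\sigma_3\in\{0,\pm1\}$ there is a function $\mathcal Q(t)$ such that $|\mathcal Q|\lesssim\|f\|_{k,\ell}\|X\|^2$ and*

$$\Big|\mathcal T_m(f,X_2^{\sigma_2},X_3^{\sigma_3})-\frac{d\mathcal Q}{dt}\Big|\lesssim\big(A\|f\|_{k,\ell}+\|g\|_{k,\ell}\big)\|X\|^2+\|f\|_{k,\ell}\,\|\langle D/\Theta\rangle^{-1}F\|\,\|X\|.$$

*Here $X=(X_2,X_3)$ and $F=(F^{(2)},F^{(3)})$.*

*Proof.* We use the standard calculus of the classes $S^j_{1,0}$ [10, §18.1]:

- Operators of order $0$ are bounded on $L^2$ and $H^{-1}$.
- $\operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab)$ gains one order, with bounds in terms of $a$ and $\nabla_xb$.
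- The transpose of $\operatorname{Op}(a)$ is $\operatorname{Op}(a(x,-\xi))$ up to an operator of one order less.

For the orders used below, each bound involves an absolute number of seminorms. We fix $k$ large enough to control them.

*Step 1. Diagonalization.* Let $\chi_1,\chi_2$ be smooth radial functions vanishing near $0$, with $\chi_1=1$ for $|\xi|\ge1$ and $\chi_2=1$ on $\operatorname{supp}\chi_1$. The first-order symbol of $-i\mathbb A$ is

$$(u\cdot\xi)\,\mathrm{Id}+\begin{pmatrix}0&\rho\,\xi^{\mathsf T}\\(h'(\rho)+|\xi|^{-2s})\,\xi&0\end{pmatrix}.$$

It has the left eigenvectors

$$e_\pm=\Big(\sqrt{(h'(\rho)+|\xi|^{-2s})/\rho},\ \pm\xi/|\xi|\Big),\qquad e_0=(0,\xi^\perp/|\xi|).$$

On $\operatorname{supp}\chi_1$ the eigenvalues are $\sigma\omega+\tau_\sigma$, where

$$\tau_\sigma=u\cdot\xi+\sigma\mathfrak c,\qquad\mathfrak c=\chi_2\Big(|\xi|\sqrt{\rho(h'(\rho)+|\xi|^{-2s})}-\omega\Big).$$

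The symbol $\mathfrak c$ is even in $\xi$. The $S^1$ seminorms of $\tau_\sigma$ are $\mathcal O(A)$, and so are the $S^0$ seminorms of $\nabla_{t,x}(\chi_1e_\sigma)$. Hence $\widetilde X_i=\operatorname{Op}(\chi_1e_{\sigma_i})X_i$ satisfies

$$\widetilde X_i=\chi_1(D)X_i^{\sigma_i}+\mathcal O_{L^2}(A\|X\|),$$

$$\big(\partial_t+i\sigma_i(\chi_2\omega)(D)+i\operatorname{Op}(\tau_{\sigma_i})\big)\widetilde X_i=\operatorname{Op}(\chi_1e_{\sigma_i})F^{(i)}+\mathcal O_{L^2}(A\|X\|).\tag{2.4}$$

*Step 2. The correction.* Put $\mathcal Q=\mathcal T_{m'}(f,\widetilde X_2,\widetilde X_3)=\int(\operatorname{Op}(b)\widetilde X_2)\widetilde X_3$. Up to a constant factor,

$$b(x,\xi_2)=\int e^{ix\cdot\xi_1}m'(\xi_1,\xi_2)\widehat f(\xi_1)\,d\xi_1.$$

By Lemma A.1, $m'\in\mathcal M^*(\langle\xi_1\rangle^2)$ if $\sigma_2+\sigma_3=0$, and $m'\in\mathcal M(\omega(\xi_1)/|\xi_2|)$ otherwise. Decompose dyadically in $\xi_1$ and use $\|P_\lambda f\|_\infty\lesssim\lambda^{2/\ell}\|P_\lambda f\|_\ell$. This gives $b\in S^0$ in the first case and $b\in S^{-1}$ in the second, with seminorms $\lesssim\|f\|_{k,\ell}$. In the same way, $\mathcal T_m(f,\cdot,\cdot)$ is bounded on $L^2\times L^2$ by $C\|f\|_{k,\ell}$.

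Apply (1.5) with (2.4). The terms containing $\tau$ involve the operator

$$\operatorname{Op}(b)\operatorname{Op}(\tau_{\sigma_2})+\operatorname{Op}(\tau_{\sigma_3})^{\mathsf t}\operatorname{Op}(b).$$

Its leading symbol is $b\,(\tau_{\sigma_2}(x,\xi)+\tau_{\sigma_3}(x,-\xi))=(\sigma_2+\sigma_3)\,b\,\mathfrak c$. This vanishes in the first case and has order $0$ in the second. So the operator has $L^2$ norm $\lesssim A\|f\|_{k,\ell}$.

In the terms containing $F$ we may insert a cutoff to frequencies $\lesssim\Theta$. Since $\operatorname{Op}(\chi_1e_\sigma)$ is bounded on both $L^2$ and $H^{-1}$, these terms have the stated bound. The remaining terms are bounded directly. □

**2.2. $H^N$ estimates.** Let $J=\sqrt\varepsilon\langle\sqrt\varepsilon D\rangle^{-1}$ and

$$\mathcal D=\varepsilon\|\nabla u\|_{H^N}^2+\|J\nabla q\varrho\|_{H^N}^2.$$

Then

$$\varepsilon G^2\lesssim\mathcal D,\qquad \varepsilon\lambda^2\|P_{\ge\lambda}W\|^2_{H^N}\lesssim\mathcal D\quad(1\lesssim\lambda\lesssim\varepsilon^{-1/2}).\tag{2.5}$$

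**Proposition 2.2.** *There is a functional $\mathcal E\simeq\|W\|_{H^N}^2$ such that*

$$\frac{d\mathcal E}{dt}+c\,\mathcal D\lesssim A^2G^2+|\mathcal V|,$$

*where $\mathcal V=0$ if $\Omega=0$. If $\varepsilon>0$ and $C_*\le\lambda_*\le C_*\varepsilon^{-1/2}$, with $C_*$ a large constant, then*

$$|\mathcal V|\lesssim\frac{\mathcal D}{\varepsilon\lambda_*^2}\sum_\lambda\|P_\lambda\Omega\|_\infty+\lambda_*\|\Omega\|_3\,G\Big(\|\nabla W\|_4+\sum_{1\le\lambda\lesssim\lambda_*}\lambda^N\|P_\lambda W\|_4\Big).\tag{2.6}$$

*Proof. Step 1. The cubic terms.* For $|\alpha|=N$, the pair $X=\partial^\alpha W=(n,y)$ solves $\partial_tX+\mathbb AX=F$ with

$$F_0=-\operatorname{div}\sum_{0<\beta<\alpha}\binom\alpha\beta\partial^\beta\varrho\,\partial^{\alpha-\beta}u,$$

$$F_1=-[\partial^\alpha,u\cdot\nabla]u-\nabla(\partial^\alpha h(\rho)-h'(\rho)n)+\varepsilon\partial^\alpha(\rho^{-1}\mathcal Lu).$$

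Each inviscid term is a product of at least two derivatives of $(\varrho,u)$, of orders between $1$ and $N$ and of total order $N+1$. By Moser's inequalities these terms are $\mathcal O(AG)$ in the norm of pairs, and their parts of degree at least three are $\mathcal O(A^2G)$. Also $\|[\partial^\alpha,\rho^{-1}]\mathcal Lu\|\lesssim A(G+\|\nabla^{N+1}u\|)$. Hence

$$\|\langle\sqrt\varepsilon D\rangle^{-1}F\|\lesssim AG+\mathcal D^{1/2},\tag{2.7}$$

and (2.2) gives

$$\frac{d}{dt}\sum_{|\alpha|=N}E(\partial^\alpha W)+c\varepsilon\|\nabla^{N+1}u\|^2\le\mathcal T+C(A^2G^2+A\mathcal D).$$

Here $\mathcal T$ is a cubic form in $W$ of class $\mathcal M(\underline\xi\,\overline\xi^{2N})$. For the local terms this holds because each factor carries a derivative. For $I$ it follows from (2.3). For $\int\Lambda^{-2s}n\,F_0$ we use $|\xi_1|^{1-2s}/(q(\xi_1)q(\xi_2))\le|\xi_1|^{1-s}|\xi_2|^s\le\overline\xi$.

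*Step 2. Normal forms.* After a partition of unity and a relabeling, we may assume $|\xi_1|\le2\underline\xi$, so that $|\xi_2|\simeq|\xi_3|\simeq\overline\xi$. By (B.1) and (2.5), the part with $|\xi_2|\gtrsim\varepsilon^{-1/2}$ is $\mathcal O(A\mathcal D)$.

Split the rest into separated and balanced parts. Let $\mathcal V$ be the sum of all terms with $\sigma_1=0$ and of all balanced terms with $\sigma_2\sigma_3=0$. Every other term is a sum of forms

$$\mathcal T_m\big(f,\partial^\alpha W^{\sigma_2},\partial^{\alpha'}W^{\sigma_3}\big),\qquad f=q^{-1}W^{\sigma_1},\quad|\alpha|=|\alpha'|=N,\quad m\in\mathcal M(\omega(\xi_1)).$$

The equations give

$$\|f\|_{k,\ell}\lesssim A,\qquad\|(\partial_t+i\sigma_1\omega)f\|_{k,\ell}\lesssim A^2+\varepsilon A,$$

$$\|(\partial_t+i\sigma\omega)\partial^\alpha W^\sigma\|_{H^{-1}}\lesssim AG+\mathcal D^{1/2}.$$

For separated terms, use Proposition 2.1 with $\Theta\simeq\varepsilon^{-1/2}$ and (2.7). For balanced terms, use (1.5) and (B.3). In both cases the term is the time derivative of a quantity of size $\mathcal O(AG^2)$, up to an error

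$$\mathcal O\big(A^2G^2+AG\mathcal D^{1/2}+A\mathcal D\big).$$

*Step 3. Low-order energy and density dissipation.* Let $\Pi'=h$, $\Pi(1)=0$. The physical energy $\int\frac12\rho|u|^2+\Pi(\rho)+\frac12|\Lambda^{-s}\varrho|^2$ is comparable to $\|W\|^2$ and has derivative $\varepsilon\int u\cdot\mathcal Lu\le-c\varepsilon\|\nabla u\|^2$.

The operator $J$ maps $H^{N-1}$ to $H^N$ with norm at most one. The inviscid nonlinear terms are $\mathcal O(AG)$ in $H^{N-1}$. Therefore

$$\frac{d}{dt}\langle J\nabla\varrho,Ju\rangle_{H^N}+\frac12\|J\nabla q\varrho\|^2_{H^N}\lesssim\varepsilon\|\nabla u\|_{H^N}^2+A^2G^2.$$

Define $\mathcal E$ as the sum of the physical energy, $\sum E(\partial^\alpha W)$ and a small multiple of this cross term, minus the real parts of the corrections in Step 2. Young's inequality gives the differential inequality.

*Step 4. The vortical terms.* In each term of $\mathcal V$, one factor is $W^0=-i\Lambda^{-1}\Omega$. Either its frequency is comparable to $\underline\xi$, or $\overline\xi\lesssim1$. Apply (B.1) to the dyadic blocks.

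For $\overline\xi\ge\lambda_*$, use the exponents $(\infty,2,2)$ and (2.5). This gives the first term of (2.6). For $\overline\xi\le\lambda_*$, use the exponents $(3,4,2)$, with $\Omega$ in $L^3$. The resulting factor $\underline\lambda^{1/6}$ permits summation over the lowest frequency and gives the second term. When $\overline\xi\le C_*$, we use here that $\underline\xi\,\overline\xi^{2N}\lesssim|\xi_1||\xi_2||\xi_3|$. □

## 3. The Euler–Riesz System and Its Viscous Approximation

**3.1. Proof of Theorem 1.1.** Let $\varepsilon=0$. The flow remains irrotational. Put $U=W^+$, $Z=\omega^{-1}U$ and $\mathsf L=\partial_t+i\omega$. Then $\varrho=q^{-1}\operatorname{Re}U$, $u=\nabla\Lambda^{-1}\operatorname{Im}U$, and

$$\mathsf LU=\mathcal N(U):=-q\operatorname{div}(\varrho u)-i\Lambda\big(\tfrac12|u|^2+h(\rho)-\varrho\big)=Q(U,U)+\mathcal N_3(U).$$

Here $\mathcal N_3$ is at least cubic. The operator $Q$ is symmetric and real-bilinear, with symbols in $\mathcal M(\omega(\xi_3))$, where $\xi_3$ is the output frequency. In particular $\omega^{-1}\mathcal N(U)$ consists of products and Mikhlin multipliers.

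Dividing the symbols of $Q$ by the corresponding phases, we obtain a symmetric operator $B$ with

$$\mathsf LB(f,g)=-Q(f,g)+B(\mathsf Lf,g)+B(f,\mathsf Lg).\tag{3.1}$$

By Lemma A.1, the symbols of $(f,g)\mapsto B(\omega f,\omega g)$ belong to $\mathcal M^*(\langle\overline\xi\rangle^4)$. Thus (B.2) gives

$$\|B(\omega f,\omega g)\|_{j,r}\lesssim\|f\|_{j+15,r_1}\|g\|_{j+15,r_2}\qquad\text{if }\ \frac1r<\frac1{r_1}+\frac1{r_2}.\tag{3.2}$$

The function $V=U+B(U,U)$ solves

$$\mathsf LV=\mathcal C:=\mathcal N_3(U)+2B(\mathcal N(U),U).$$

Since $p>2/s$, Bernstein's inequality shows that $\omega^{-1}$ maps $L^{p'}$ to $L^2$ and $L^2$ to $L^p$. Interpolation gives $\|P_\lambda W_0\|_{p'}\lesssim\delta\min(\lambda^{2/p},\lambda^{-2N/p})$. Hence $\|Z(0)\|_{H^N}+\|V(0)\|_{2,p'}\lesssim\delta$. The equation for $Z$ keeps $Z$ continuous in $H^N$.

Let $\alpha_2=0$, $\alpha_4=\frac12-\frac1{2p}$ and $\alpha_p=\theta(1-\frac2p)$. Let $\delta_1$ be a large multiple of $\delta$, and assume on $[0,T]$ that

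$$\|W\|_{H^N}+\sum_{r\in\{2,4,p\}}\langle t\rangle^{\alpha_r}\|Z\|_r\le\delta_1.\tag{3.3}$$

Let $\beta_r$ be the function that is piecewise affine in $1/r$ with $\beta_2=0$, $\beta_4=1/2$ and $\beta_\infty=\theta$. Interpolation yields

$$\|Z\|_{j,r}\lesssim\delta_1\langle t\rangle^{-\beta_r+},\qquad2\le r\le p.\tag{3.4}$$

Since $\beta_\ell>1/2$, we have $\int A^2dt\lesssim\delta_1^2$. Proposition 2.2 then gives $\|W\|_{H^N}\lesssim\delta$.

For $2\le r<4$ and $j\le(4/r-1)N$, interpolation between $H^N$ and $L^4$ gives the more precise bound

$$\|Z\|_{j,r}\lesssim\delta_1\langle t\rangle^{-\alpha_4(2-4/r)}.$$

Take $r$ slightly less than $3p'$. Since $3\alpha_4(2-\frac4{3p'})=(1-\frac1p)(1+\frac2p)>1$, estimate (3.2) gives

$$\|\mathcal C\|_{2,p'}\lesssim\|Z\|_{j,r}^3\lesssim\delta_1^3\langle t\rangle^{-1-e}\quad\text{for some }e>0.$$

By Duhamel's formula and Lemma A.2, $\|\omega^{-1}V\|_r\lesssim(\delta+\delta_1^3)\langle t\rangle^{-\alpha_r}$ for $r=2,4,p$.

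It remains to bound $\omega^{-1}B(U,U)$. Its $L^2$ norm is $\lesssim\|B(U,U)\|_{p'}\lesssim\delta_1^2$. Taking $r$ slightly less than $4$ above, its $L^p$ norm is $\lesssim\|B(U,U)\|\lesssim\delta_1^2\langle t\rangle^{-(1-2/p)}$. Therefore

$$\|\omega^{-1}B(U,U)\|_r\lesssim\delta_1^2\langle t\rangle^{-(1-2/r)},\qquad2\le r\le p.\tag{3.5}$$

These estimates improve (3.3), so the solution is global. The decay in $W^{j,\infty}$ follows from (3.4) with $r=p$. Finally, $\mathcal C\in L^1_tL^2$ and $B(U,U)\to0$ in $L^2$. Thus $e^{it\omega}U(t)$ converges in $L^2$, and by interpolation in $H^{N-1}$. □

**3.2. The viscous approximation.** Now let $\varepsilon>0$. In this subsection $U$ denotes the inviscid solution with data $(\varrho_0,\mathcal P^\perp u_0)$. With $\mathsf S=e^{\varepsilon_1t\Delta}$, define

$$U^a=\mathsf SU+\Gamma,\qquad\Gamma=\mathsf SB(U,U)-B(\mathsf SU,\mathsf SU),\qquad Z^a=\omega^{-1}U^a,$$

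$$\varrho^a=q^{-1}\operatorname{Re}U^a=\Lambda\operatorname{Re}Z^a,\qquad w=\nabla\Lambda^{-1}\operatorname{Im}U^a,\qquad u^a=w-\varepsilon_1\nabla\varrho^a.$$

Put $\rho^a=1+\varrho^a$ and $W^a=(\varrho^a,u^a)$. The last change of velocity, similar to the one in [1], moves diffusion out of the mass equation. Note that $u^a$ is a gradient.

**Proposition 3.1.** *For $0\le i\le3$ and $2\le r\le p$,*

$$\|\nabla^iZ^a\|_{H^{N/2+2}}\lesssim\delta\langle\varepsilon t\rangle^{-i/2},\qquad\|\nabla^iZ^a\|_{j,r}\lesssim\delta\langle t\rangle^{-\beta_r+}\langle\varepsilon t\rangle^{-i/2}.\tag{3.6}$$

*Moreover,*

$$\begin{cases}\partial_t\varrho^a+\operatorname{div}(\rho^au^a)=R_0,\\ \partial_tu^a+u^a\cdot\nabla u^a+\nabla h(\rho^a)+\nabla\Lambda^{-2s}\varrho^a=\varepsilon\mathcal Lu^a/\rho^a+R_1,\end{cases}\tag{3.7}$$

*where $R=(R_0,R_1)$ satisfies $\|R\|_{L^\infty_tH^j}\lesssim\delta$ and $\|R\|_{L^1_tH^j}\lesssim\delta\varepsilon^{\theta-}$.*

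*Proof.* For $1<r<\infty$ we have

$$\|\nabla^i\mathsf Sf\|_r\lesssim\langle\varepsilon t\rangle^{-i/2}\|f\|_{i,r},\qquad\|(\mathsf S-1)f\|_r\lesssim\min(1,\varepsilon t)\|f\|_{2,r}.$$

The operator $B$ obeys the Leibniz rule. So (3.6) follows from (3.2), (3.4) and the proof of (3.5). Telescoping the difference defining $\Gamma$ also gives

$$\|\Gamma\|_{j,r}\lesssim\delta^2\min(1,\varepsilon t)\langle t\rangle^{-2\beta_{2r}+},\qquad r=2,3.\tag{3.8}$$

Since $U^a=\mathsf SV-B(\mathsf SU,\mathsf SU)$, identity (3.1) gives $(\mathsf L-\varepsilon_1\Delta)U^a=\mathcal N(U^a)+\mathcal R$, with

$$\begin{aligned}\mathcal R={}&\big[Q(\mathsf SU,\mathsf SU)-Q(U^a,U^a)\big]+\big[\mathsf S\mathcal N_3(U)-\mathcal N_3(U^a)\big]\\&+2\big[\mathsf SB(\mathcal N(U),U)-B(\mathsf S\mathcal N(U),\mathsf SU)\big]+2\varepsilon_1\sum_iB(\partial_i\mathsf SU,\partial_i\mathsf SU).\end{aligned}$$

Each bracket is at least cubic and, after telescoping, contains a factor $\mathsf S-1$. Because $3\beta_6=1+\theta$, we obtain

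$$\|\mathcal R\|_{H^j}\lesssim\delta^3\min(1,\varepsilon t)\langle t\rangle^{-1-\theta+}+\delta^2\varepsilon\langle t\rangle^{-1+}\langle\varepsilon t\rangle^{-1}.$$

Its time integral is $\lesssim\delta\varepsilon^{\theta-}$. Using $\varepsilon\mathcal Lu^a=2\varepsilon_1\Delta u^a$, a direct computation gives (3.7) with

$$R_0=q^{-1}\operatorname{Re}\mathcal R-\varepsilon_1\operatorname{div}(\varrho^a\nabla\varrho^a),$$

$$\begin{aligned}R_1={}&\nabla\Lambda^{-1}\operatorname{Im}\mathcal R-\varepsilon_1\nabla q^{-1}\operatorname{Re}\mathcal R+\varepsilon_1^2\nabla\Delta\varrho^a\\&+\varepsilon_1\nabla\operatorname{div}(\varrho^aw)+(u^a\cdot\nabla u^a-w\cdot\nabla w)+\varepsilon\varrho^a\mathcal Lu^a/\rho^a.\end{aligned}$$

The term $\varepsilon_1^2\nabla\Delta\varrho^a$ is $\mathcal O(\delta\varepsilon^2\langle\varepsilon t\rangle^{-3/2})$ in $H^j$. Each of the new nonlinear terms contains a factor $\varepsilon$ and a factor $\varrho^a=\Lambda\operatorname{Re}Z^a$ or a derivative of it. By (3.6) with $r=4$, it is $\mathcal O(\delta^2\varepsilon\langle t\rangle^{-1+}\langle\varepsilon t\rangle^{-1/2})$. Both bounds have integral $\lesssim\delta\varepsilon^{1-}$. □

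## 4. Correction System and Inviscid Limit

Let $Y=(n,y)=W-W^a$. Then $\mathcal Py=v$ and $Y(0)=(0,\mathcal Pu_0+\varepsilon_1\nabla\varrho_0)$. We may assume $\eta\le1/12$, and we set $\gamma=\theta-\eta/2>3/4$. Let $\delta_1$ be a large multiple of $\delta$. We impose on $[0,T]$ the a priori assumptions

$$\sup_t\|W\|_{H^N}^2+\int_0^T\mathcal D\,dt\le\delta_1^2,\qquad\sup_t\|Y\|^2+\varepsilon\int_0^T\|\nabla y\|^2dt\le\delta_1^2\varepsilon^{2\gamma}.\tag{4.1}$$

All time norms below are taken on $[0,T]$. Put $A_a=\|W^a\|_{k+2,\ell}$. By (3.6), $\|A_a\|_{L^2_t}\lesssim\delta$.

Subtracting (3.7) from the equations for $W$ gives $\partial_tY+\mathbb AY=F$, where

$$F_0=\operatorname{div}(ny)-R_0,$$

$$F_1=-y\cdot\nabla u^a-\nabla\big(h(\rho)-h(\rho^a)-h'(\rho)n\big)+\frac\varepsilon\rho\mathcal Ly+\varepsilon\Big(\frac1\rho-\frac1{\rho^a}\Big)\mathcal Lu^a-R_1.$$

In particular,

$$\|F\|\lesssim(A+A_a)\|Y\|+\varepsilon\|\nabla^2y\|+\|R\|.\tag{4.2}$$

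**4.1. Consequences of the a priori assumptions.**

**Lemma 4.1.** *If (4.1) holds, then*

$$\|Y\|_{L^\infty H^j}\lesssim\delta_1\varepsilon^{\gamma-},\qquad\|\nabla Y\|_{L^2H^j}\lesssim\delta_1,\tag{4.3}$$

$$A\lesssim A_a+\delta_1\varepsilon^{1/2},\qquad\|AG\|_{L^2_t}\lesssim\delta_1^2,\tag{4.4}$$

$$\|\nabla W\|_{L^2W^{1,4}}\lesssim\delta_1\varepsilon^{0-},\qquad\|\nabla W\|_{L^2W^{1,r}}\lesssim\delta_1\quad(6\le r<\infty).\tag{4.5}$$

*Proof.* By (2.5) and (3.6),

$$\|Y\|_{L^\infty H^{N/2}}\lesssim\delta_1,\qquad\|\nabla^2Y\|_{L^2H^{N/2-2}}\lesssim\delta_1\varepsilon^{-1/2}.\tag{4.6}$$

Interpolation with (4.1) gives the first bound in (4.3). Then (4.4) follows, using $\varepsilon G^2\lesssim\mathcal D$.

Next write $\partial_tn+\operatorname{div}y=H_0$ and $\partial_ty+\nabla q^2n=H_1$. Then

$$\|H_0\|+\|H_1\|\lesssim\delta_1\|\nabla Y\|+A_a\|Y\|+\varepsilon\|\nabla^2y\|+\|R\|,$$

$$\frac{d}{dt}\int y\cdot\nabla n+\|\nabla qn\|^2=\|\operatorname{div}y\|^2+\int\big(H_1\cdot\nabla n-H_0\operatorname{div}y\big).$$

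Integrate in time and use (4.1), (4.6) and Proposition 3.1. Since $\gamma>3/4$, we get $\|\nabla Y\|^2_{L^2L^2}\lesssim\delta_1^2\varepsilon^{1/2}$. Interpolation with (4.6) gives the second bound in (4.3). Adding the bounds (3.6) for $W^a$ gives (4.5). □

**4.2. Vorticity estimates.**

**Proposition 4.2.** *If (4.1) holds, then*

$$\|\Omega\|_{L^\infty L^r}\lesssim\delta_1\varepsilon^{1-\kappa/N}\quad(3\le r\le N^2),\qquad\|v\|_{L^\infty H^j}+\sqrt\varepsilon\,\|\Omega\|_{L^2L^2}\lesssim\delta_1\varepsilon^{1-}.\tag{4.7}$$

*Proof.* Write $d=\operatorname{div}u$, so that $\varepsilon\mathcal Lu=\varepsilon\mu\Delta v+2\varepsilon_1\nabla d$. The function $\zeta=\Omega/\rho$ satisfies

$$\rho(\partial_t+u\cdot\nabla)\zeta-\varepsilon\mu\Delta\zeta=\varepsilon\mu\operatorname{div}(\zeta\nabla\log\rho)+2\varepsilon_1\nabla^\perp\rho^{-1}\cdot\nabla d.$$

Multiply by $|\zeta|^{r-2}\zeta$ and apply Young's inequality to the first term on the right. For $2\le r\le N^2$ this gives

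$$\frac{d}{dt}\|\rho^{1/r}\zeta\|_r\lesssim\varepsilon G^2\|\zeta\|_r+\varepsilon\|\nabla W\|_{1,2r}^2.$$

Gronwall's inequality, (1.2) and (4.5) prove the first estimate. They also give $\|\Omega\|_{L^\infty L^2}\lesssim\delta_1\varepsilon^{1-}$.

For the velocity, we have $\partial_tv+\mathcal P(\Omega u^\perp)=\varepsilon\mathcal P(\rho^{-1}\mathcal Lu)$. Let $\mathsf T=v\otimes v-\frac12|v|^2\mathrm{Id}$ and $\mathsf R=\nabla^2\Delta^{-1}$. Since $\Omega v^\perp=\operatorname{div}\mathsf T$ and $\nabla\mathcal P^\perp u=\mathsf Rd$,

$$-\int\Omega u^\perp\cdot v=-\int\mathsf Rd:\mathsf T=\int\mathsf R\big(\partial_t\varrho+\operatorname{div}(\varrho u)\big):\mathsf T.$$

We therefore introduce

$$\mathcal W=\frac12\|v\|^2-\int\mathsf R\varrho:\mathsf T\simeq\|v\|^2,\qquad\mathsf M=2\mathsf R\varrho-\varrho\,\mathrm{Id},\qquad z=v-\mathcal P(\mathsf Mv).$$

Then

$$\frac{d\mathcal W}{dt}=\int\mathsf R\operatorname{div}(\varrho u):\mathsf T+\int\Omega u^\perp\cdot\mathcal P(\mathsf Mv)+\varepsilon\int\rho^{-1}\mathcal Lu\cdot z.$$

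The first two terms are $\lesssim\|W\|_8^2\|v\|_4\|\nabla v\|$. In the third, integrate by parts and use $\operatorname{div}z=0$, $\|\mathsf M\|_\infty\lesssim\delta_1$ and $\|\nabla\mathsf M\|_\infty\lesssim G$. It is at most

$$-c\varepsilon\|\nabla v\|^2+C\varepsilon G^2\|v\|^2+C\varepsilon\|\nabla W\|_4^2\|v\|.$$

Split $W=W^a+Y$ and use $\|Y\|_8^4\lesssim\|Y\|\|\nabla Y\|^3$. We obtain

$$\frac{d\mathcal W}{dt}+c\varepsilon\|\nabla v\|^2\lesssim\big(A_a^2+\varepsilon^{-1}\|Y\|\|\nabla Y\|^3+\varepsilon G^2\big)\big(\|v\|^2+\|\Omega\|^2\big)+\varepsilon\|\nabla W\|_4^2\|v\|.$$

By (4.3), the first factor on the right has time integral $\lesssim\delta_1^2$. Gronwall's inequality and (4.5) give the second estimate for $j=1$. Higher $j$ follow by interpolation with $H^N$. □

**4.3. Relative energy estimates.** For a function $\Psi$, write $\Psi(\rho|\rho^a)=\Psi(\rho)-\Psi(\rho^a)-\Psi'(\rho^a)n$. Define

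$$\mathcal H=\int\frac12\rho|y|^2+\Pi(\rho|\rho^a)+\frac12|\Lambda^{-s}n|^2\simeq\|Y\|^2.$$

For any solution of (3.7), differentiation and integration by parts give

$$\begin{aligned}\frac{d\mathcal H}{dt}-\varepsilon\int y\cdot\mathcal Ly={}&-\int\rho\,y\otimes y:\nabla u^a-\int P(\rho|\rho^a)\operatorname{div}u^a+I(u^a,n)\\&-\varepsilon\int\frac n{\rho^a}\,y\cdot\mathcal Lu^a-\int\rho y\cdot R_1-\int\big(h'(\rho^a)n+\Lambda^{-2s}n\big)R_0.\end{aligned}\tag{4.8}$$

Every term on the right contains $u^a$ or $R$.

**Proposition 4.3.** *If (4.1) holds, then*

$$\sup_t\|Y\|^2+\varepsilon\int_0^T\|\nabla y\|^2dt\lesssim(\delta+\delta_1^2)^2\varepsilon^{2\gamma}.$$

*Proof.* Up to an error $\mathcal O((A+A_a)\|\nabla u^a\|_\infty\|Y\|^2)$, the first line on the right of (4.8) is a sum of terms

$$\mathcal T_m(f,Y^{\sigma_2},Y^{\sigma_3}),\qquad f=q^{-1}(W^a)^{\sigma_1},\quad\sigma_1=\pm1,\quad m\in\mathcal M(\omega(\xi_1)).$$

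Here we used (2.3) and the fact that $u^a$ is a gradient. Since $q^{-1}U^a=\Lambda Z^a$, we have $\|f\|_{j,r}\lesssim\|\nabla Z^a\|_{j+1,r}$. By (3.7), the function $g=(\partial_t+i\sigma_1\omega)f$ satisfies

$$\|g\|_{k+1,\ell/2}\lesssim A_a^2+\varepsilon\|\nabla^2u^a\|_{k+1,\ell/2}+\|R\|_{H^{k+2}}.$$

We distinguish three kinds of terms.

*Terms with $\sigma_2\sigma_3=0$.* By (B.2), they are $\lesssim\|f\|_{j,p}\|v\|_{H^j}\|Y\|$.

*Separated terms with $\sigma_2\sigma_3\ne0$.* We apply Proposition 2.1 with $\Theta=\infty$, together with (4.2).

*Balanced terms with $\sigma_2\sigma_3\ne0$.* We apply (1.5). The equations for $Y$ give $(\partial_t+i\sigma\omega)Y^\sigma=H'+H''$, where $H'$ collects the inviscid nonlinear terms. With $1/r_1=1/2+1/\ell$,

$$\|H'\|_{-1,r_1}\lesssim(A+A_a)\|Y\|,\qquad\|H''\|_{H^{-1}}\lesssim\varepsilon\|\nabla y\|+\varepsilon\|\nabla^2u^a\|_\infty\|Y\|+\|R\|.$$

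For the first bound we write $u\cdot\nabla y=\operatorname{div}(u\otimes y)-y\operatorname{div}u$. Use (B.3) with exponents $(\ell,r_1,2)$ for $H'$. Use it with exponents $(\ell/2,2,2)$ for $g$, for $H''$ and for the correction itself.

Altogether there is a real function $\mathcal Q=\mathcal O(\delta\|Y\|^2)$ such that

$$\frac{d}{dt}(\mathcal H-\mathcal Q)+c\varepsilon\|\nabla y\|^2\lesssim a(t)\|Y\|^2+b(t)\|Y\|,$$

where

$$a=(A+A_a)\|\nabla Z^a\|_{k+1,\ell}+A_a^2+\varepsilon\|\nabla^2u^a\|_{k+1,\ell/2}+\|R\|_{H^{k+2}},$$

$$b=\|R\|+\|f\|_{j,p}\|v\|_{H^j}+\varepsilon\|f\|_{k,\ell}\|\nabla^2y\|+\varepsilon\|f\|_{k,\ell/2}\|\nabla y\|.$$

Since $\beta_\ell>1/2$ and $\beta_{\ell/2}>0$, estimates (3.6) and (4.4) give $\int a\lesssim\delta_1$. They also give

$$\|f\|_{L^1W^{j,p}}\lesssim\delta\varepsilon^{\theta-1-},\qquad\|f\|_{L^2W^{k,\ell}}\lesssim\delta,\qquad\|f\|_{L^2W^{k,\ell/2}}\lesssim\delta\varepsilon^{-1/2}.$$

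By (4.1), (4.3) and (4.7), it follows that

$$\int b\lesssim\delta\varepsilon^{\theta-}+\delta\delta_1\big(\varepsilon^{\theta-}+\varepsilon+\varepsilon^\gamma\big)\lesssim(\delta+\delta_1^2)\varepsilon^\gamma.$$

Finally $\|Y(0)\|\lesssim\delta\varepsilon^{1-\kappa/N}\le\delta\varepsilon^\gamma$, and Gronwall's inequality concludes the proof. □

**4.4. Proof of Theorem 1.2.** We first show that dispersion improves the parabolic bound $\varepsilon^{-1/2}$ at top order:

$$\lambda^N\|P_\lambda W^\pm\|_{L^2L^4}\lesssim\delta_1\lambda^3\varepsilon^{-2/5},\qquad\lambda\ge1.\tag{4.9}$$

We sum Strichartz estimates over short intervals, as in [2]. The equations give

$$\|(\partial_t\pm i\omega)P_\lambda W^\pm\|\lesssim\lambda^{2-N}(A+\varepsilon)G.$$

On an interval $\mathcal I$ of length $L=\varepsilon^{-1/2}$, apply (A.2) starting from a time where $\|P_\lambda W^\pm\|$ is smallest. Hölder's inequality in time gives

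$$\lambda^N\|P_\lambda W^\pm\|_{L^2_{\mathcal I}L^4}\lesssim\lambda^{1/2}\big(L^{-1/5}\|G\|_{L^2_{\mathcal I}}+L^{4/5}\lambda^2\|(A+\varepsilon)G\|_{L^2_{\mathcal I}}\big).$$

Square and sum over consecutive intervals, using $\|G\|_{L^2_t}\lesssim\delta_1\varepsilon^{-1/2}$ and (4.4). A last, shorter interval contributes at most $C\delta_1\lambda^{1/2}L^{1/2}$ by Bernstein's inequality. This proves (4.9).

For the vortical mode, (4.7) gives

$$\lambda^N\|P_\lambda W^0\|_{L^2L^4}\lesssim\lambda^N\|\Omega\|_{L^2L^2}\lesssim\delta_1\lambda^N\varepsilon^{1/2-},\qquad\lambda\ge1.$$

Now choose $\lambda_*=C_*\varepsilon^{-\kappa/(2N)-1/N^2}$. Splitting the sum at $\lambda=1/\varepsilon$, we find

$$\sum_\lambda\|P_\lambda\Omega\|_\infty\lesssim\varepsilon^{-2/N^2}\|\Omega\|_{N^2}+\varepsilon\|\Omega\|_{H^2}\lesssim\delta_1\varepsilon\lambda_*^2.$$

Insert these bounds in (2.6), together with (4.5) and (4.7). Since $\lambda_*^N\simeq\varepsilon^{-\kappa/2-1/N}$,

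$$\begin{aligned}\int_0^T|\mathcal V|\,dt&\lesssim\delta_1^3+\delta_1^3\,\lambda_*\varepsilon^{1/2-\kappa/N}\big(\varepsilon^{0-}+\lambda_*^3\varepsilon^{-2/5}+\lambda_*^N\varepsilon^{1/2-}\big)\\&\lesssim\delta_1^3\big(1+\varepsilon^{1/10-}+\varepsilon^{1-\kappa/2-}\big)\lesssim\delta_1^3.\end{aligned}$$

The last inequality is where we use $\kappa<2$. Proposition 2.2 and (4.4) now give

$$\sup_t\|W\|^2_{H^N}+\int_0^T\mathcal D\,dt\lesssim\delta^2+\delta_1^3.$$

Together with Proposition 4.3, this improves (4.1). The solution is therefore global, and the bound in (1.3) holds. The function $\|\nabla W\|^2$ is integrable in time and has bounded derivative, so it tends to zero. By interpolation, $\|W\|_\infty\to0$.

By (3.8), $\|W^a-\mathsf S\widetilde W\|_{H^{j+2}}\lesssim\delta\varepsilon^{1-}$. By (3.4),

$$\|(\mathsf S-1)\widetilde W\|_{W^{j,\infty}}\lesssim\delta\min(1,\varepsilon t)\langle t\rangle^{-\theta+}\lesssim\delta\varepsilon^{\theta-}.$$

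These two estimates and (4.3) prove (1.4). □

## 5. Sharpness of the Threshold

We prove Theorem 1.3 by letting a steady vortex shear a short wave packet of vorticity. The ansatz is that of geometric optics for the Euler equations [14].

*Step 1. An approximate incompressible flow.* Let $\bar v=g(|x|)x^\perp$, where $g\in C_c^\infty(0,\infty)$ and $g'\ne0$ on $[1,2]$. This is a steady Euler flow with a compactly supported pressure $\bar\pi$. Let $\psi(\tau,x)$ and $a(\tau,x)$ be transported by $\bar v$, with $\psi(0)=x_1$ and with $a(0)\not\equiv0$ smooth and supported near $(0,3/2)$.

In polar coordinates, $\psi=r\cos(\vartheta-\tau g(r))$. Hence $|\nabla\psi|\simeq\tau$ on $\operatorname{supp}a(\tau)$ for large $\tau$. Also, $\|a(\tau)\|$ is constant. Put

$$V=\bar v+V_1,\qquad V_1=\nabla^\perp\big(\lambda^{-3}a|\nabla\psi|^{-2}\sin\lambda\psi\big).$$

Fix $\tau_0$ large. In Steps 1 and 2, constants may depend on $\tau_0$, and $0\le\tau\le\tau_0$.

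The leading term of $V_1$ is $\lambda^{-2}\mathbf a\cos\lambda\psi$, where $\mathbf a=a\mathbf k/|\mathbf k|^2$ and $\mathbf k=\nabla^\perp\psi$. Let a dot denote $\partial_\tau+\bar v\cdot\nabla$. Then $\dot{\mathbf k}=\mathbf k\cdot\nabla\bar v$. Differentiating $\mathbf a\cdot\mathbf k=a$ gives $(\dot{\mathbf a}+\mathbf a\cdot\nabla\bar v)\cdot\mathbf k=0$. Thus $\dot{\mathbf a}+\mathbf a\cdot\nabla\bar v=a_1\nabla\psi$ for a smooth compactly supported $a_1$. Consequently,

$$\partial_\tau V+V\cdot\nabla V+\nabla\pi=\mathcal O_{L^2}(\lambda^{-3}),\qquad\pi=\bar\pi-\lambda^{-3}a_1\sin\lambda\psi.$$

Uniformly in $\lambda\ge1$, the field $V$ is bounded in $H^2\cap W^{2,\infty}$, and $\pi$, $\nabla\pi$, $\partial_\tau\pi$ are bounded in $L^2$. Moreover,

$$\||\xi|\widehat V\|_{1}\lesssim1+\|V_1\|_{H^1}^{1/2}\|V_1\|_{H^3}^{1/2}\lesssim1.$$

*Step 2. Comparison with the solution.* Set

$$M=\delta\varepsilon^{1-\kappa/N},\qquad\lambda^{N-2}=\varepsilon^{-(1-\kappa/N)},\qquad\varrho_0=0,\qquad u_0=MV(0).$$

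Since $M\lambda^{N-2}=\delta$, the data satisfy the required bounds, with $C_0$ independent of $\tau_0$. Suppose that a global solution satisfies $\|W\|_{H^N}\le K\delta\le c_0$.

Apply (4.8) with $\rho^a=1$ and $u^a=MV(Mt)$. Then $R_0=0$ and

$$R_1=-M^2\nabla\pi+\mathcal O_{L^2}(M^2\lambda^{-3}+\varepsilon M).$$

By (2.3), $|I(u^a,n)|\lesssim M\|Y\|^2$. The continuity equation and $\operatorname{div}u^a=0$ give

$$\int\rho y\cdot\nabla\pi=\frac{d}{dt}\int\varrho\pi+\mathcal O(M\|Y\|).$$

Therefore

$$\frac{d}{dt}\Big(\mathcal H-M^2\!\int\varrho\pi\Big)\lesssim M\mathcal H+\big(M^3+M^2\lambda^{-3}+\varepsilon M\big)\mathcal H^{1/2}.$$

As $Y(0)=0$, Gronwall's inequality gives, for $t\le\tau_0/M$,

$$\|Y(t)\|\lesssim M^2+M\lambda^{-3}+\varepsilon=o(M\lambda^{-2})\qquad(\varepsilon\to0).$$

Here $M=o(\lambda^{-2})$ because $N\ge5$. The relation $\varepsilon=o(M\lambda^{-2})$ is equivalent to $\kappa>2$.

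*Step 3. Growth of the norm.* At time $\tau_0/M$, put $z=u-M\bar v=MV_1+y$. For $\varepsilon$ small,

$$\|z\|\le CM\lambda^{-2}\tau_0^{-1},\qquad\|\nabla z\|\ge cM\lambda^{-1},$$

with $c,C$ independent of $\tau_0$. The second bound follows by testing $\operatorname{curl}z$ against $a\sin\lambda\psi$, since $\operatorname{curl}V_1=-\lambda^{-1}a\sin\lambda\psi+\mathcal O(\lambda^{-2})$. By interpolation,

$$\|z\|_{H^N}\ge\frac{\|\nabla z\|^N}{\|z\|^{N-1}}\ge c'M\lambda^{N-2}\tau_0^{N-1}=c'\delta\tau_0^{N-1}.$$

Since $\|M\bar v\|_{H^N}=o(\delta)$, this contradicts $\|W\|_{H^N}\le K\delta$ once $\tau_0$ is large in terms of $K$. □

## Appendix A. Properties of Phase Functions

The function $\omega(r)=(r^2+r^{2-2s})^{1/2}$ is increasing, and $q(r)=\omega(r)/r$ is decreasing. Also $|\partial^\alpha\omega|\lesssim\omega|\xi|^{-|\alpha|}$.

**Lemma A.1.** *If all $\sigma_i$ equal $\pm1$, then $1/\Phi\in\mathcal M^*(\langle\underline\xi\rangle^2/\omega(\underline\xi))$. In the separated region with $\sigma_1\ne0$, the same holds when $\sigma_2=\sigma_3=0$. In that region, $1/\Phi\in\mathcal M(1/|\xi_2|)$ when $\sigma_2+\sigma_3\ne0$.*

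*Proof.* Let $r_1\le r_2\le r_3$ be the three lengths, and suppose that all $\sigma_i$ are nonzero. If the two larger frequencies carry the same sign, then $|\Phi|\gtrsim\omega(r_3)$ and $\Phi\in\mathcal M(\omega(r_3))$.

If they carry opposite signs, the mean value theorem and $r_1q(r_3)\le\omega(r_1)$ give $\Phi\in\mathcal M(\omega(r_1))$. In that case either $|\Phi|\ge\omega(r_1)$, or

$$|\Phi|\ge\omega(r_1)+\omega(r_2)-\omega(r_1+r_2)\ge r_1\big(q(r_1)-q(2r_1)\big)\gtrsim\frac{\omega(r_1)}{1+r_1^{2s}}.$$

Differentiating $1/\Phi$ gives the first claim. If $\sigma_2=\sigma_3=0$, then $\Phi=\pm\omega(\xi_1)$. In the last case, $|\Phi|\simeq|\xi_2|$ because $C_1$ is large. □

**Lemma A.2.** *With the exponents $\alpha_r$ of Section 3.1,*

$$\|e^{-it\omega}\omega^{-1}f\|_r\lesssim\langle t\rangle^{-\alpha_r}\|f\|_{2,p'},\qquad r=2,4,p,\tag{A.1}$$

$$\|e^{-it\omega}P_\lambda f\|_{L^5_tL^4_x}\lesssim\lambda^{1/2}\|f\|,\qquad\lambda\ge1.\tag{A.2}$$

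*Proof.* We follow the stationary phase method of [9, 4]. With $z=r^{-2s}$,

$$\omega''(r)=\frac{sz\,[(2s-1)-(1-s)z]}{(1+z)\,\omega(r)}.$$

Thus $\omega''$ has one simple zero $r_0$ if $1/2<s<1$, and no zero otherwise. Let $K_\lambda$ be the kernel of $e^{-it\omega}P_\lambda$, with $t\ge1$.

Suppose first that the block is away from $r_0$. Unless $|x|\simeq t\omega'(\lambda)$, integration by parts gives $|K_\lambda|\lesssim\lambda^2(t\lambda\omega'(\lambda))^{-1}$. If $|x|\simeq t\omega'(\lambda)$, the asymptotics of the Bessel function $J_0$ and van der Corput's lemma give

$$|K_\lambda|\lesssim\lambda^2\big(t\lambda\omega'(\lambda)\big)^{-1/2}\big(t\lambda^2|\omega''(\lambda)|\big)^{-1/2}.$$

Hence $\|K_\lambda\|_\infty\lesssim c_\lambda/t$, where

$$c_\lambda=\begin{cases}\lambda^2,&\lambda\ge1,\\ \lambda^{1+s},&\lambda\le1,\ s<1,\\ 1,&\lambda\le1,\ s=1.\end{cases}$$

The $L^{r'}\to L^r$ norm of the block is then $\lesssim(c_\lambda/t)^{1-2/r}$.

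For the finitely many blocks near $r_0$, decompose into shells $||\xi|-r_0|\simeq\varsigma$, with $\varsigma$ dyadic and $t^{-1/3}\le\varsigma\lesssim1$, and one central shell of width $\varsigma=t^{-1/3}$. The same argument, with the trivial radial bound on the central shell, shows that each kernel has $L^\infty$ norm $\lesssim t^{-1}\varsigma^{-1/2}$. Its $L^2$ norm is $\lesssim\varsigma^{1/2}$, so its $L^4$ norm is $\lesssim t^{-1/2}$. Summing the shells,

$$\|K_\lambda\|_\infty\lesssim t^{-5/6},\qquad\|K_\lambda\|_4\lesssim t^{-1/2}\log(2+t).$$

The $L^{r'}\to L^r$ norm is therefore $\lesssim t^{-\frac56(1-2/r)}$. Interpolating between $L^1\to L^4$ and $L^{4/3}\to L^4$ gives the $L^{p'}\to L^4$ bound $t^{-1/2+1/(3p)}\log(2+t)\lesssim t^{-\alpha_4}$.

For the other blocks, the norms of $e^{-it\omega}\omega^{-1}P_\lambda$ from $L^{p'}$ to $L^4$ and to $L^p$ are bounded respectively by

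$$\frac{\lambda^{1/2-2/p}(c_\lambda/t)^{1/2}}{\omega(\lambda)}\qquad\text{and}\qquad\frac{(c_\lambda/t)^{1-2/p}}{\omega(\lambda)}.$$

The high frequencies are summable using two derivatives of $f$. The low frequencies are summable because $p\ge10/s$, except when $s=1$ and $r=p$. In that case the bounds are uniform in $\lambda$, and we sum with the embeddings $L^{p'}\subset\dot B^0_{p',2}$ and $\dot B^0_{p,2}\subset L^p$. The cases $t\le1$ and $r=2$ follow from Bernstein's inequality. This proves (A.1).

For $\lambda\ge1$, the $L^{4/3}\to L^4$ norm of $e^{-it\omega}P_\lambda$ is $\lesssim\lambda\langle t\rangle^{-5/12}$. Since $\langle t\rangle^{-5/12}\in L^{5/2}$, Young's inequality and the $TT^*$ argument give (A.2). □

## Appendix B. Multilinear Estimates

Write $\underline\lambda$ and $\overline\lambda$ for the smallest and the largest of three dyadic numbers $\lambda_i$. The weights $w$ below are comparable to constants on dyadic blocks.

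**Lemma B.1.** *Let $m\in\mathcal M(w)$ and $\sum_i1/r_i=1+e$. Assume $0\le e\le1/r_a$, where $\lambda_a=\underline\lambda$. Then*

$$|\mathcal T_m(P_{\lambda_1}f_1,P_{\lambda_2}f_2,P_{\lambda_3}f_3)|\lesssim w\,\underline\lambda^{2e}\prod_i\|P_{\lambda_i}f_i\|_{r_i}.\tag{B.1}$$

*If only $\sum_i1/r_i\ge1+e$, the bound holds with an extra factor $\langle\overline\lambda\rangle^4$. If $m\in\mathcal M^*(w)$, it holds with an extra factor $\langle\underline\lambda\rangle^6$.*

*Proof.* Localize $m$ to the block and rescale the coordinates $(\xi_a,\xi_b)$ by $(\underline\lambda,\overline\lambda)$. The resulting function has bounded support. Its $H^3(\mathbb R^4)$ norm is $\lesssim w$, or $\lesssim w\langle\underline\lambda\rangle^6$ in the class $\mathcal M^*$. The same bound therefore holds for the $L^1$ norm of its inverse Fourier transform.

The form is thus a superposition of integrals of products of translates, and Hölder's inequality applies. Bernstein's inequality on the lowest frequency removes the excess $e$. Any further excess is at most $2$ and is removed in the same way. □

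**Corollary B.2.** *Let $1<r_i<\infty$.*

*(i) If $m\in\mathcal M^*(\langle\overline\xi\rangle^j)$ and $\sum_i1/r_i>1$, then*

$$|\mathcal T_m(f_1,f_2,f_3)|\lesssim\|f_1\|_{j+11,r_1}\|f_2\|_{j+11,r_2}\|f_3\|_{r_3}.\tag{B.2}$$

*(ii) Let $m\in\mathcal M(\omega(\xi_1))$ be balanced, let all $\sigma_i$ equal $\pm1$, and let $r_2,r_3\le2\le r_1$. Assume either that $|\xi_1|\lesssim\underline\xi$ on the support of $m$, or that $\sum_i1/r_i\ge1+2/\ell$. Then*

$$|\mathcal T_{m/\Phi}(f_1,f_2,f_3)|\lesssim\|f_1\|_{k,r_1}\|f_2\|_{-1,r_2}\|f_3\|_{-1,r_3}.\tag{B.3}$$

*Proof.* For (i), apply Lemma B.1 with a small $e>0$, and note that $\overline\lambda\lesssim\max(\lambda_1,\lambda_2)$. The factor $\underline\lambda^{2e}$ makes the low frequencies summable, and the derivatives make the high frequencies summable.

For (ii), Lemma A.1 gives $m/\Phi\in\mathcal M^*(\omega(\xi_1)\langle\underline\xi\rangle^2/\omega(\underline\xi))$. All powers of $\langle\overline\lambda\rangle$ can be placed on $f_1$, because $m$ is balanced. On blocks with $\lambda_1\simeq\underline\lambda$ there is no singular factor, and any small $e>0$ suffices. On the other blocks we take $e=2/\ell$. The low-frequency factor is then

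$$\frac{\underline\lambda^{4/\ell}}{\omega(\underline\lambda)}\lesssim\underline\lambda^{\frac2{2+s}-(1-s)}.$$

The exponent is positive because $(2+s)(1-s)<2$, so the sum converges. □
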